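# The discrete Colonel Blotto game with heterogeneous battlefields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the discrete Colonel Blotto game with budgets $A\ge B$ and $K$ battlefields of arbitrary values. Let $\bar v$ be the share of the most valuable battlefield. We prove that if $B\ge 30(\bar vA+K)$, the game has the same value and the same optimal marginal distributions as the General Lotto game with parity inequalities added. Using this, we show that whenever $B\ge31\bar vA$, the exact value and optimal marginals can be computed in time polynomial in the binary length of the input. Earlier exact algorithms take time polynomial in the budgets themselves. We also obtain closed-form solutions for large families of games. With equal budgets, and under a parity condition, optimal play follows the Jefferson–D'Hondt apportionment on average.

## 1. Introduction

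In the Colonel Blotto game of Borel (1921), two players simultaneously split budgets $A\ge B$ among $K$ battlefields, and each battlefield goes to the player who sends more to it. In most applications the battlefields differ in value: states have different numbers of electoral votes, and markets have different sizes. We normalize the values to sum to one and write $\bar v$ for the largest. This paper concerns the discrete game, whose units cannot be divided.

Explicit solutions of the discrete game have been obtained for equal values. Hart (2008) relaxed the budgets to hold in expectation. He solved the resulting General Lotto game and used it to treat equal and nearly equal budgets. Dziubiński (2012) found all optimal strategies of the relaxation, and Dziubiński (2017) described the aggregate optimal marginals of the symmetric Blotto game. Liang et al. (2023) solved the case $K=2$. Our starting point is Dziubiński (2025), who solved most games with equal values and $B\ge 2\lfloor A/K\rfloor$. For odd $B$ he added one parity constraint to the relaxation, and he implemented the resulting strategies by explicit matrices. Ewerhart and Kaźmierowski (2024) note that a general description of the equilibrium set is still missing.

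More is known about the continuous game. Gross and Wagner (1950) and Roberson (2006) solved it for equal values, and Thomas (2018) studied unequal values with equal budgets. Perchet, Rigollet and Le Gouic (2024) combined the General Lotto equilibria of Kovenock and Roberson (2021) with a coupling theorem of Wang and Wang (2016). They showed that the relaxation can be implemented exactly when $B\ge2\bar vA$, and they also characterized when discrete uniform distributions can be coupled to a constant sum. Bichler and Ghosh (2026a) gave an exact sampler in that range and an approximation scheme outside it.

For the discrete game with unequal values, the known general methods are algorithmic. The linear programs of Ahmadinejad et al. (2019) and Behnezhad et al. (2023) are exact, but their size is polynomial in $A$ rather than in $\log A$. Vu, Loiseau and Silva (2018) gave approximate equilibria. The algorithm of Beaglehole et al. (2023) is polylogarithmic in the budgets but polynomial in the inverse of the error. The complexity classification of Bichler and Ghosh (2026b) takes budgets in unary.

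### 1.1 Our contribution

We solve the discrete game with arbitrary values when no battlefield dominates. Our main result, Theorem 1, says that for
$$B\ge 30(\bar vA+K) \tag{H}$$
parity is the only obstacle to implementing General Lotto strategies. Once the parity inequalities are added to the relaxation, it gives the exact value and the entire set of optimal strategies. Table 1 lists our results. To our knowledge, they are the first of their kind for unequal values.

| Question | Earlier work | This paper |
|---|---|---|
| All optimal strategies | special cases with equal values | arbitrary values, under (H) (Theorem 1) |
| Exact value and optimal marginals | time polynomial in $A$ | time polynomial in the binary input, if $B\ge31\bar vA$ (Theorem 2) |
| Closed forms | equal values | arbitrary values (Theorems 3 and 4) |
| Equal values, $K$ odd, $A/K$ an even integer | outside the subcases of Dziubiński (2025) | closed form under (H) (Theorem 5) |

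*Table 1. Summary of the results.*

The constant 30 is not optimized, and it cannot be replaced by the constant 2 of the continuous game (Section 3.5). Theorems 3 and 4 do reach the threshold of about $2\bar vA$ in several cases. For equal values and few battlefields, Dziubiński (2025) covers cases that we do not.

Section 2 defines the game, Section 3 states the results, and Section 4 discusses them. The proofs are in the Appendix.

## 2. Definition of the problem

There are $K\ge2$ battlefields with values $v_i>0$, where $\sum_i v_i=1$. Put $\bar v=\max_i v_i$ and $\underline v=\min_i v_i$. Players A and B have $A\ge B\ge2$ units. A pure strategy of a player with $N$ units is a vector $x\in\mathbb Z_{\ge0}^K$ with $\sum_i x_i\le N$. We call $x_i$ his *bid* on battlefield $i$. If A plays $x$ and B plays $y$, then B pays A the amount
$$\sum_i v_i\operatorname{sign}(x_i-y_i).$$
We denote this zero-sum game by $\mathcal B(A,B;v)$.

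Allowing unspent units is only a convenience, since spending them never hurts. The value is that of the usual game, whose optimal strategies are the optimal strategies here that spend everything.

## 3. Analysis

A *profile* is a tuple $\mathbf p=(p^1,\dots,p^K)$ of distributions on $\mathbb Z_{\ge0}$. It is *$N$-feasible* if it is the tuple of marginals of a mixed strategy with $N$ units. Payoffs depend only on marginals: for independent $X_i\sim p^i$ and $Y_i\sim q^i$, player A receives
$$H(\mathbf p,\mathbf q)=\sum_i v_i\,\mathbf E\operatorname{sign}(X_i-Y_i).$$

Call $\epsilon\in\{0,1\}^K$ *forbidden* for the budget $N$ if $|\epsilon|=\sum_i\epsilon_i\not\equiv N \pmod 2$. An allocation with parity pattern $\epsilon$ must then leave a unit unspent. Put $t_i=\mathbf P(X_i\text{ is odd})$ and $s=N-\sum_i\mathbf EX_i$. Every $N$-feasible profile satisfies
$$s\ge0,\qquad s+\|t-\epsilon\|_1\ge1\quad\text{for all forbidden }\epsilon. \tag{1}$$
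Equivalently,
$$\sum_i\mathbf EX_i\le N,\qquad \sum_i 2\,\mathbf E\Big\lfloor \frac{X_i+\epsilon_i}{2}\Big\rfloor\le N+|\epsilon|-1\quad\text{for all forbidden }\epsilon. \tag{2}$$
The parity inequalities in (1) hold automatically if $s\ge0$ and $\sum_i\min(t_i,1-t_i)\ge1$.

Let $P(N)$ be the set of profiles satisfying (1). The *Parity Lotto game* $\mathcal P(A,B;v)$ has strategy sets $P(A)$ and $P(B)$ and payoff $H$. These sets are convex and compact in total variation, so the game has a value and optimal strategies. It extends the constrained game of Dziubiński (2025), which imposes the inequality for $\epsilon=0$ on one player. Since all feasible profiles satisfy (1), Hart's observation carries over.

**Observation 1.** If a pair of optimal profiles of $\mathcal P(A,B;v)$ is feasible, then the two games have the same value, and strategies implementing these profiles are optimal in $\mathcal B(A,B;v)$.

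### 3.1 The general approach

We use two feasibility criteria. The first is due to Pebody (2018) for $K=3$, and its continuous analogue is due to Wang and Wang (2016). We include a proof for all $K$.

**Proposition 1.** Let $p^1,\dots,p^K$ be nonincreasing distributions on $\{0,\dots,N\}$ whose means sum to $N$. Then they are the marginals of a random vector whose sum is always $N$.

Optimal marginals in the Parity Lotto game need not be monotone, even along a parity class, so we need a second criterion. A *block of radius $r$* is the uniform distribution on a set $\{l,l+2,\dots,l+2r\}$. The *spread* $\sigma(p)$ of a finitely supported distribution is the largest expected radius in a representation of $p$ as a mixture of blocks. It is a nonnegative concave function of $p$.

**Proposition 2.** Let $W\ge3$, and let $\mathbf p\in P(N)$ be supported in $[0,W]^K$. If $\sum_i\sigma(p^i)\ge\frac92W$, then $\mathbf p$ is $N$-feasible.

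Both results combine with the following description of the parity polytope.

**Fact** (Jeroslow 1975). A vector $t\in[0,1]^K$ is a convex combination of non-forbidden $0$–$1$ vectors if and only if $\|t-\epsilon\|_1\ge1$ for all forbidden $\epsilon$.

It remains to show that optimal profiles have large spread. Lagrange multipliers for (2) split the Parity Lotto game into one all-pay auction per battlefield, with bidding costs that depend on parity. Discrete auctions with linear costs were solved by Dziubiński and Jahn (2023). With parity-dependent costs there are many regimes, and we do not enumerate them. We show instead that an equilibrium has large spread unless the players often use subsidized bids. Complementary slackness shows that each player makes at most two such bids in expectation, over all battlefields together.

### 3.2 The case of no dominant battlefield

**Theorem 1.** Suppose that $B\ge30(\bar vA+K)$. Then:

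1. $\mathcal B(A,B;v)$ and $\mathcal P(A,B;v)$ have the same value.
2. Every optimal profile of either player in $\mathcal P(A,B;v)$ is feasible.
3. A mixed strategy is optimal in $\mathcal B(A,B;v)$ if and only if its profile of marginals is optimal in $\mathcal P(A,B;v)$.

There is no assumption on parities, on divisibility, or on the smallest value. The Parity Lotto game can in turn be compressed to a linear program with $O(K)$ variables, whatever the budgets.

**Theorem 2.** Suppose that the values are rational and $B\ge31\bar vA$. In time polynomial in the binary length of $(A,B,v)$, one can compute the exact value of $\mathcal B(A,B;v)$ and a description of the marginals of an optimal strategy for each player. Any individual probability can be evaluated from the description in polynomial time.

### 3.3 The case of $A=B$

Let $u_{\mathrm O}^m$ be uniform on $\{1,3,\dots,2m-1\}$ and let $u_{\mathrm E}^m$ be uniform on $\{0,2,\dots,2m\}$. Choose $\lambda>0$ and integers $m_i\ge0$ with
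$$m_i\le v_i/\lambda\le m_i+1,\qquad \sum_i m_i=A.$$
Such a choice exists: $(m_i)$ is a Jefferson–D'Hondt apportionment of $A$ seats, with divisor $\lambda$ (Balinski and Young 1982). Put $t_i=m_i\big((m_i+1)\lambda/v_i-1\big)\in[0,1]$.

**Theorem 3.** Let $A=B\ge2\max_i m_i+K-1$, and suppose that $\|t-\epsilon\|_1\ge1$ for all forbidden $\epsilon$. Then
$$p^i=t_iu_{\mathrm O}^{m_i}+(1-t_i)u_{\mathrm E}^{m_i}$$
are the marginals of an optimal strategy. If the inequalities on $v_i/\lambda$ and on $\|t-\epsilon\|_1$ are all strict, then every optimal strategy sends exactly $m_i$ units on average to battlefield $i$.

### 3.4 The case of $A>B$

For $0\le\nu\le\mu$ and $\mu>0$, define
$$d(y)=\nu y+2(\mu-\nu)\lfloor y/2\rfloor,\qquad g_i(y)=\big(2-d(y)/v_i\big)_+,$$
$$a_i=\max\Big\{\sum_{y\text{ even}}g_i(y)-1,\ \sum_{y\text{ odd}}g_i(y)\Big\},$$
where $y$ ranges over $\mathbb Z_{\ge0}$. Let $(\mu,\nu)$ minimize $d(B)$ subject to $\sum_i a_i\le A$. For even $B$ we may, and do, take $\nu=\mu$.

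Put $m_i=\lfloor v_i/\mu\rfloor$ and $\bar m=\max_i m_i$. The proof shows that $\bar m\le\bar v(A+K)$. Call battlefield $i$ *regular* if $(m_i+1)\nu\ge v_i\ge m_i(2\mu-\nu)$. Write $\langle a\rangle$ for the distance from $a$ to the nearest integer.

**Theorem 4.** Let $A-B\ge5/\underline v$. Let $B\ge2\bar m$ if $B$ is even, and $B\ge9\bar m+6$ if $B$ is odd. Suppose that either

- (a) $B$ is even and $A\equiv K\pmod 2$, or
- (b) $\bar v\le1/30$, $A\ge30K$ and $\sum_{i\text{ regular}}\langle a_i\rangle\ge1$.

Then $\operatorname{val}\mathcal B(A,B;v)=1-d(B)$.

For even $B$ every battlefield is regular, and the formula becomes
$$\operatorname{val}\mathcal B(A,B;v)=1-B\,\frac{\sum_i(2m_i+1)-A}{\sum_i m_i(m_i+1)/v_i}.$$
In case (a), player A puts probability $\mu/v_i$ on each of $1,3,\dots,2m_i-1$ and the rest on $2m_i+1$. Player B puts probability $\lambda/v_i$ on each of $2,4,\dots,2m_i$ and the rest on $0$, where $\lambda$ makes his total mean equal to $B$. The proof gives the marginals in case (b).

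With equal values and $R=A\bmod K$, we have $\sum_i\langle a_i\rangle=\min(R,K-R)$. So the last condition in (b) generalizes the condition $K\nmid A$ of Dziubiński (2025), and Theorem 4 reproduces his formulas in its range. The correction for odd $B$ involves $\min(R,K-R)$. The statement there prints a maximum, but its proof gives the minimum.

### 3.5 The case of equal values with $K\mid A$ and $A\not\equiv K \pmod 2$

Here $K$ is odd and $A/K$ is even. Player A cannot make only odd bids, so a parity inequality of the stronger player binds.

**Theorem 5.** Let $v_i=1/K$ for all $i$, where $K$ is odd. Let $A=Km$ with $m$ even, and put $b=B/K$. Under (H),
$$\operatorname{val}\mathcal B(A,B;v)=1-\frac BA-\frac1A\min\Big\{\frac{b}{(m-1)(2m+1)},\ \frac{m-b}{m+1}\Big\}.$$

This family also limits Theorem 1. For large $m$ and even $B$ with $2m+1<B<(8m+2)/3$, the Parity Lotto game has an optimal profile that is not feasible. Hence the coefficient of $\bar vA$ in (H) cannot be lowered below $8/3$.

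## 4. Discussion

The constraints that describe feasible marginals of the discrete game are complicated in general. Theorem 1 shows that, under (H), only the budget and parity constraints matter for optimal play. No obstruction modulo 3 or any larger number arises, for any values of the battlefields.

The closed forms show what indivisibility does. In the continuous game with $B\ge2\bar vA$, average spending is proportional to value. With indivisible units and equal budgets, Theorem 3 replaces proportionality by an apportionment rule known to favor large claimants.

Two questions remain open here. The first is the best constant in Theorem 1, which lies between $8/3$ and $30$. The second concerns sampling. Theorem 2 computes the marginals, and the flow formulation of Behnezhad et al. (2023) turns them into a joint distribution in time polynomial in $K$ and $A$. We have not shown that an optimal allocation can be sampled in time polynomial in $K$ and $\log A$.

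## References

Ahmadinejad, A., S. Dehghani, M. Hajiaghayi, B. Lucier, H. Mahini and S. Seddighin (2019), "From duels to battlefields: Computing equilibria of Blotto and other games." *Mathematics of Operations Research* 44, 1304–1325.

Balas, E. (1979), "Disjunctive programming." *Annals of Discrete Mathematics* 5, 3–51.

Balinski, M. and H. P. Young (1982), *Fair Representation*. Yale University Press.

Beaglehole, D., M. Hopkins, D. Kane, S. Liu and S. Lovett (2023), "Sampling equilibria: Fast no-regret learning in structured games." *SODA*, 3817–3855.

Behnezhad, S., S. Dehghani, M. Derakhshan, M. Hajiaghayi and S. Seddighin (2023), "Fast and simple solutions of Blotto games." *Operations Research* 71, 506–516.

Bichler, M. and A. Ghosh (2026a), "Efficient equilibrium computation in Colonel Blotto games." arXiv:2611.05221.

Bichler, M. and A. Ghosh (2026b), "The complexity of discrete Colonel Blotto games." arXiv:2612.00487.

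Borel, É. (1921), "La théorie du jeu et les équations intégrales à noyau symétrique." *Comptes Rendus de l'Académie des Sciences* 173, 1304–1308.

Dziubiński, M. (2012), "Non-symmetric discrete General Lotto games." *International Journal of Game Theory*.

Dziubiński, M. (2017), "The spectrum of equilibria for the Colonel Blotto and the Colonel Lotto games." *Algorithmic Game Theory*, 292–306.

Dziubiński, M. (2025), "Non-symmetric discrete Colonel Blotto game." arXiv:2511.10827.

Dziubiński, M. and K. Jahn (2023), "Discrete two player all-pay auction with complete information." arXiv:2305.04696.

Ewerhart, C. and S. Kaźmierowski (2024), "An equilibrium analysis of the Arad-Rubinstein game." arXiv:2403.17139.

Gross, O. and R. Wagner (1950), "A continuous Colonel Blotto game." RAND RM-408.

Grötschel, M., L. Lovász and A. Schrijver (1988), *Geometric Algorithms and Combinatorial Optimization*. Springer.

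Hart, S. (2008), "Discrete Colonel Blotto and General Lotto games." *International Journal of Game Theory* 36, 441–460.

Jeroslow, R. (1975), "On defining sets of vertices of the hypercube by linear inequalities." *Discrete Mathematics* 11, 119–124.

Kovenock, D. and B. Roberson (2021), "Generalizations of the General Lotto and Colonel Blotto games." *Economic Theory* 71, 997–1032.

Liang, D., Y. Wang, Z. Cao and X. Yang (2023), "Discrete Colonel Blotto games with two battlefields." *International Journal of Game Theory* 52, 1111–1151.

Pebody, L. (2018), "Proof of a conjecture of Kleinberg-Sawin-Speyer." *Discrete Analysis* 2018:13.

Perchet, V., P. Rigollet and T. Le Gouic (2024), "An algorithmic solution to the Blotto game using multi-marginal couplings." *Operations Research*; arXiv:2202.07318.

Roberson, B. (2006), "The Colonel Blotto game." *Economic Theory* 29, 1–24.

Thomas, C. (2018), "N-dimensional Blotto game with heterogeneous battlefield values." *Economic Theory* 65, 509–544.

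Vu, D. Q., P. Loiseau and A. Silva (2018), "Efficient computation of approximate equilibria in discrete Colonel Blotto games." *IJCAI*.

Wang, B. and R. Wang (2016), "Joint mixability." *Mathematics of Operations Research* 41, 808–826.

## Appendix A. Proofs of the feasibility criteria

The reduction to extreme points and the merging of uniform variables follow Pebody (2018). Similar reductions, and conditioning followed by reflection, appear for the continuous game in Perchet et al. (2024) and Bichler and Ghosh (2026a).

**Proof of Proposition 1.** We use induction on $N$, the case $N=0$ being trivial. Let $C$ be the polytope of profiles in the statement. Let $Q$ be the polytope of marginals of random vectors in $\mathbb Z_{\ge0}^K$ with sum $N$. Write $U_n$ for the uniform distribution on $\{0,\dots,n\}$. The nonincreasing distributions are the mixtures of the $U_n$, so $C$ is a product of simplices cut by one hyperplane. Its vertices $\mathbf p$ are of two kinds.

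*(a) $p^i=U_{n_i}$ for all $i$, with $\sum_i n_i=2N$.* Suppose first that $n_j=N$ for some $j$. Draw $\vartheta$ uniformly from $[0,1]$. Given $\vartheta$, let $X_i$ for $i\ne j$ be independent binomials with parameters $n_i$ and $\vartheta$. Then $X_i\sim U_{n_i}$, and the sum of these variables has law $U_N$. Let $X_j$ be $N$ minus this sum. This shows $\mathbf p\in Q$.

Otherwise all $n_i\le N-1$, and we may assume $n_1,n_2\ge1$. Let $1+U_{n-1}$ denote the uniform distribution on $\{1,\dots,n\}$. Then $G_n=2U_n-(1+U_{n-1})$ is a nonincreasing distribution with mean $(n-1)/2$. The profile $\mathbf p$ is the average of
$$(1+U_{n_1-1},\,G_{n_2},\,p^3,\dots)\quad\text{and}\quad(G_{n_1},\,1+U_{n_2-1},\,p^3,\dots).$$
Subtract one unit from the shifted coordinate and apply the induction hypothesis. Both profiles lie in $Q$, and so does $\mathbf p$.

*(b) $p^i=U_{n_i}$, except that one coordinate, say $p^1$, is a proper mixture of $U_{n_1}$ and $U_{n'}$ with $n_1<n'\le N$.* Then $2N-(n'-n_1)<\sum_i n_i<2N$, so $N^*=\sum_i n_i-N$ satisfies $0<N^*<N$. Moreover, $\sum_i\min(n_i,N^*)\ge2N^*$. This is clear if none of the $n_i$, or at least two of them, reach $N^*$. If only $n_j$ does, the others sum to $N^*+N-n_j\ge N^*$.

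Choose integers $0\le n_i^*\le\min(n_i,N^*)$ with sum $2N^*$. By induction there are $Y_i\sim U_{n_i^*}$ with sum $N^*$. The variables $n_i-Y_i$ have sum $N$, and their laws $g^i$ are nondecreasing on $\{0,\dots,n_i\}$. Thus $\mathbf g\in Q$, and $(\mathbf p-\tau\mathbf g)/(1-\tau)\in C$ for small $\tau>0$.

The distance to $Q$ is convex, so its maximum $D$ over $C$ is attained at a vertex. In case (a), $D=0$. In case (b), $D\le(1-\tau)D$. Hence $C\subseteq Q$. ∎

**Proof of Proposition 2.** *Step 1: we may assume $s=0$.* While $s\ge2$, replace $N$ by $N-1$, which preserves (1). Let $r$ be the $\ell_1$-distance from $t$ to the nearest forbidden vector, and put $t_0=(1-r)_+\le s$. Add a dummy battlefield with bid $\xi+2\zeta\le3$, where $\xi$ and $\zeta$ are independent Bernoulli variables with means $t_0$ and $(s-t_0)/2$. The total mean is now $N$.

The inequality for a forbidden vector $(0,\epsilon)$ holds because $t_0+r\ge1$. For a forbidden vector $(1,\epsilon)$, the vector $\epsilon$ is not forbidden, so $\|t-\epsilon\|_1\ge t_0$ by the triangle inequality. So (1) holds for the extended profile.

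*Step 2: reduction to two scenarios.* Represent each $p^i$ by weights on the blocks in $[0,W]$, attaining its spread. Consider the polytope of all weight systems that satisfy $\|t-\epsilon\|_1\ge1$ for all forbidden $\epsilon$, together with $k$ given linear equations. Call a battlefield *mixed* if it uses more than one block. We claim that a vertex has at most $k+1$ mixed battlefields.

Suppose there are $k+2$. In each of them take a direction that moves weight between two blocks in use. Some nonzero combination of these directions preserves the $k$ equations and one tight parity inequality, if there is one. If at most one is tight, we can move slightly both ways, a contradiction.

If two are tight, for $\epsilon\ne\epsilon'$, then $\|t-\epsilon\|_1+\|t-\epsilon'\|_1=2\le\|\epsilon-\epsilon'\|_1$. So $t$ lies in a square face of the cube with opposite corners $\epsilon$ and $\epsilon'$. Our moves stay in this square. Its points at distance $1$ from $\epsilon$ form the diagonal between its two non-forbidden corners, and they satisfy all parity inequalities. Again we can move both ways, which proves the claim.

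Feasibility is preserved by mixing, so it suffices to treat vertices. First fix the total mean and the total expected radius. A vertex has at most three mixed battlefields. The others, which we call *frozen*, carry single blocks of total radius $L\ge\frac92W-\frac32W=3W$. Now keep the frozen blocks and fix only the total mean. A vertex has at most two mixed battlefields.

A *scenario* is a choice of one block per battlefield whose left ends sum to a number of the parity of $N$. By Jeroslow's theorem, our vertex is a mixture of scenarios that differ on at most two battlefields. Pairing scenarios with total mean above and below $N$, we may assume there are at most two. They have probabilities $\pi$ and $1-\pi$, and total means $N+(1-\pi)D$ and $N-\pi D$, where $0\le D\le2W$. A single scenario corresponds to $D=0$.

*Step 3: the coupling.* Write a frozen block of radius $r$ as $l+2\,\mathrm{Bin}(r,\vartheta)$, with $\vartheta$ uniform on $[0,1]$. With probability $D/L$, take $\vartheta$ uniform on $[0,\pi]$ in the first scenario and on $[\pi,1]$ in the second. Otherwise take it uniform on $[0,1]$. Averaged over the scenarios, the law of the block is unchanged.

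For $\vartheta$ uniform on $[0,\pi]$,
$$\mathbf P\big(\mathrm{Bin}(r,\vartheta)=k\big)=\frac{\mathbf P(\mathrm{Bin}(r+1,\pi)>k)}{\pi(r+1)},$$
which is nonincreasing in $k$. So in the first scenario every conditional law is nonincreasing along its block. The means of the frozen blocks fall by $(1-\pi)D$ in total, so the total mean is $N$. Subtract the left ends and halve. The total mean becomes an integer that is at least $(L-D)/2\ge W/2$, hence at least every radius. Proposition 1 gives a coupling.

In the second scenario the laws are nondecreasing, and the means rise by $\pi D$ in total. The same argument applies, measuring from the right ends. ∎

## Appendix B. Proof of Theorem 1

### B.1 All-pay auctions with parity-dependent costs

A *cost function with rate $\lambda$* is a nondecreasing function $c$ on $\mathbb Z_{\ge0}$ with $c(0)=0$ and $c(x+2)=c(x)+2\lambda$. Its increments $\gamma_x=c(x+1)-c(x)$ lie in $[0,2\lambda]$ and depend only on the parity of $x$. Also,
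$$|c(x')-c(x)-\lambda(x'-x)|\le\lambda.$$
A bid $x$ is *cheap* if $\gamma_x>\lambda$ and *dear* if $\gamma_x<\lambda$. Either $c$ is linear, or one parity class is cheap and the other is dear.

Let A have cost $c$ with rate $\lambda>0$ and increments $\gamma_x$. Let B have cost $d$ with rate $\mu>0$ and increments $\delta_y$. In the *auction*, their payoffs are $\operatorname{sign}(x-y)-c(x)$ and $\operatorname{sign}(y-x)-d(y)$. Bids costing more than 2 are dominated, so the game is effectively finite.

Fix an equilibrium $(p,q)$, with bids $X$ and $Y$. Say that A *uses* $k$ if $p_k>0$, and likewise for B. Let $n$ be the largest bid used by either player. Put $\rho=\max(\lambda,\mu)$ and $F_k=\mathbf P(X\ge k)$. Every statement below also holds with the players exchanged.

Raising A's bid from $k$ to $k+1$ changes his payoff by $q_k+q_{k+1}-\gamma_k$. This gives three facts.

- **(F1)** If A uses $k$, then $q_k+q_{k+1}\le\gamma_k$. If also $k\ge1$, then $q_{k-1}+q_k\ge\gamma_{k-1}$, and so $q_{k-1}-q_{k+1}\ge\gamma_{k-1}-\gamma_k$. In particular, if A uses a dear bid $k\ge1$, then B uses $k-1$.
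- **(F2)** If A uses $k\ge2$, then B uses one of $k-2$, $k-1$, $k$. Hence each player uses a bid of at least $n-2$.
- **(F3)** Suppose one player uses $k$, the other uses $k-1$, and neither bid is cheap for its user. Then the first uses $k-2,k-4,\dots$ and the second uses $k-3,k-5,\dots$, all the way down. This follows by applying the last inequality in (F1) to the two players in turn.

**Lemma 1.**

1. $n\ge2/\rho-4$, and every best reply of either player is at most $2/\rho+3$.
2. $\mathbf EX\le\frac\mu4(n-10)_+^2+14$.
3. If $\mu=\rho$, then $\mathbf EX\ge1/\rho-8$.

*Proof.* (1) By (F1), a player who uses the lowest used bid earns at most $-1+2\rho$. Bidding $n+1$ would earn him at least $1-\rho(n+2)$. So $n\ge2/\rho-4$. A best reply $k$ of the player with rate $\rho$ satisfies $\rho(k-1)\le2$. A best reply of the other player exceeds the first player's largest bid by at most 2.

(2) Let $k\ge2$ with $F_k>0$, and let $x$ be the least bid of at least $k$ that A uses. By (F2), B uses some $y\in\{x-2,x-1,x\}$. Comparing $y$ with $n+1$ gives $F_y+F_{y+1}\le d(n+1)-d(y)$. If $y<x$, the left side is at least $2F_k$. If $y=x$, it equals $2F_k-p_x$, and $p_x\le2\mu=d(x)-d(x-2)$. In both cases
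$$2F_k\le d(n+1)-d(k-2)\le\mu(n-k+4).$$
For $n>10$, summing over $2\le k\le n$ and using $\mu(n-3)\le2$ gives
$$\mathbf EX\le1+\tfrac\mu4(n^2+5n-6)\le1+\tfrac\mu4(n-10)^2+\tfrac{25}4\mu(n-3)\le\tfrac\mu4(n-10)^2+14.$$
For $n\le10$ the claim is trivial.

(3) Player B uses a bid of at least $n-2$, so his payoff is at most $1-\mu(n-3)\le-1+7\mu$. Comparing with the bid $2j$ gives $F_{2j}+F_{2j+1}\ge2-7\mu-2j\mu$. Summing the positive parts gives $1+\mathbf EX\ge(2-7\mu)_+^2/(4\mu)\ge1/\mu-7$. ∎

**Lemma 2.** Let $p$ be any finitely supported distribution. Suppose that $p_k+2p_{k+1}+p_{k+2}=2\mu$ for $k=k_0,k_0+2,\dots,k_0+2j-2$, and that $p_{k_0},p_{k_0+2},\dots,p_{k_0+2j}$ is monotone. Then $\sigma(p)\ge\frac\mu8(2j-4)_+^2$.

*Proof.* Put $a_l=p_{k_0+2l}$ and $b_l=p_{k_0+2l-1}$. By symmetry assume that $a_0,\dots,a_j$ is nondecreasing. Then $b_1,\dots,b_j$ is nonincreasing. Decomposing each sequence into its level sets gives
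$$\sigma(p)\ge\sum_{l=0}^j2(j-l)a_l+\sum_{l=1}^j2(l-1)b_l\ge\sum_{l=1}^j\min(l-1,j-l)\,(a_{l-1}+2b_l+a_l).$$
The right side equals $2\mu\lfloor(j-1)^2/4\rfloor$, which is at least $\frac\mu2(j-2)_+^2$. ∎

Let $\chi^{\mathrm A}$ and $\chi^{\mathrm B}$ be the probabilities that A and B, respectively, make a bid that is cheap for themselves.

**Lemma 3.** We have $\sigma(p)\ge\frac\mu8(n-10-\Delta)_+^2$, where $\Delta=2\chi^{\mathrm A}/\mu+4\chi^{\mathrm B}/\lambda$.

*Proof.* We may assume $n>6+\Delta$. We find best replies $k_0,k_0+2,\dots,k_0+2j$ of B that are not cheap for B, with $2j\ge n-6-\Delta$.

This suffices. For consecutive terms $k$ and $k+2$, indifference gives $p_k+2p_{k+1}+p_{k+2}=2\mu$. Comparison with $k+1$ gives $p_k+p_{k+1}\le\delta_k\le\mu$. So $p_k\le p_{k+2}$, and Lemma 2 applies.

*Case (i): both costs are linear.* If all of $1,\dots,n$ are best replies of B, we are done. Otherwise let $k\le n$ be the largest bid that is not, so $q_k=0$. Then A uses $k$. This is clear if $k=n$. If $k<n$, then $k+1$ is a best reply, so $p_k+p_{k+1}>\mu\ge p_{k+1}+p_{k+2}$. By (F1), B uses $k-1$. By (F3) and the choice of $k$, every bid in $[0,n]$ with the parity of $k-1$ is a best reply. So $2j\ge n-2$.

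*Case (ii): some cost is nonlinear, and no bid is cheap for both players.* Suppose that $d$ is nonlinear. Let $u$ be the largest dear bid that B uses, with $u=-1$ if there is none. Player A uses some $x\ge n-2$. If $x>u+1$, lowering it to $u+1$ loses at most $2\mathbf P(Y>u)\le2\chi^{\mathrm B}$ and saves at least $\lambda(x-u-2)$. Hence $u\ge n-4-2\chi^{\mathrm B}/\lambda>2$. By (F1), A uses $u-1$. By (F3), B uses every dear bid up to $u$, so $2j\ge u-1$.

If $d$ is linear, let $u$ be the largest dear bid that A uses. The same argument gives $u\ge n-4-2\chi^{\mathrm A}/\mu$, and shows that B uses $u-1,u-3,\dots$. So $2j\ge u-2$.

*Case (iii): the same class is cheap for both players.* We claim that if both use a dear bid $k\le n-2$, then both use $k+2$. If one of them, say A, uses $k+2$, then
$$q_{k+1}+q_{k+2}\ge\gamma_{k+1}>\gamma_k\ge q_k+q_{k+1},$$
so the other uses it too. Suppose neither does. Let $k'\ge k+3$ be the next used bid, say used by B. Lowering it to $k$ loses
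$$p_k+2p_{k+1}+p_{k'}<2\delta_k+\delta_{k+1}=d(k+3)-d(k)\le d(k')-d(k).$$
Here we used $p_k>0$, $p_k+p_{k+1}\le\delta_k$ and $p_{k'}\le\delta_{k'}\le\delta_{k+1}$. So B would gain by lowering his bid, and this contradiction proves the claim.

Let $k_0$ be the least dear bid that both use. If there is none, let $k_0$ be the largest bid of B. It now suffices to show $k_0\le4+\Delta$. Indeed, the second alternative would then give $n\le6+\Delta$, and the first gives $2j\ge n-1-k_0$.

If A uses a dear bid $k$ with $1\le k<k_0$, then $q_k=0$. By (F1), $q_{k-1}\ge\gamma_{k-1}>\lambda$, and then $p_k\le\delta_{k-1}\le2\mu q_{k-1}/\lambda$. Therefore
$$\mathbf P(1\le X<k_0)\le\chi^{\mathrm A}+2\mu\chi^{\mathrm B}/\lambda=\mu\Delta/2.$$
If $k_0\ge2$, lowering B's bid from $k_0$ to $1$ loses at most $\mu\Delta+p_{k_0}\le\mu\Delta+2\mu$. It saves at least $\mu(k_0-2)$. So $k_0\le4+\Delta$. ∎

### B.2 From the auctions to the game

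**Proof of Theorem 1.** Since $B\le A$, condition (H) gives $\bar v\le1/30$ and $K\ge30$. Let $(\mathbf p,\mathbf q)$ be any pair of optimal profiles in $\mathcal P(A,B;v)$.

*Multipliers.* The zero profile satisfies (2) strictly. So A's best-reply problem has Lagrange multipliers $\lambda_0,\lambda_\epsilon\ge0$, which vanish on slack constraints. Each $p^i$ maximizes $v_i\mathbf E\operatorname{sign}(X_i-Y_i)-\mathbf Ec^i(X_i)$, where
$$c^i(x)=\lambda_0x+\sum_\epsilon2\lambda_\epsilon\lfloor(x+\epsilon_i)/2\rfloor .$$
All the $c^i$ have the same rate $\lambda=\lambda_0+\Lambda$, where $\Lambda=\sum_\epsilon\lambda_\epsilon$. Likewise B has cost functions $d^i$ with a common rate $\mu$.

If a rate were zero, that player would win every battlefield surely. But the opponent can put all his units on a battlefield where the player's mean bid is at most $A/K<B$. So $\lambda,\mu>0$.

Thus $(p^i,q^i)$ is an equilibrium of the auction with costs $c^i/v_i$ and $d^i/v_i$. Let $n_i$, $\chi_i^{\mathrm A}$, $\chi_i^{\mathrm B}$ and $\Delta_i$ be its parameters, and put $\rho=\max(\lambda,\mu)$. Each player has a tight constraint, so by (1) his total mean is within one unit of his budget.

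*Few bids are cheap.* A bid $x$ is cheap for $c^i$ exactly when the vectors $\epsilon$ with $\epsilon_i\not\equiv x$ carry multiplier weight greater than $\Lambda/2$. Tight constraints have $\|t-\epsilon\|_1\le1$. Hence
$$\frac\Lambda2\sum_i\chi_i^{\mathrm A}\le\sum_\epsilon\lambda_\epsilon\|t-\epsilon\|_1\le\Lambda .$$
If $\Lambda=0$, there are no cheap bids. So $\sum_i\chi^{\mathrm A}_i\le2$, and similarly $\sum_i\chi_i^{\mathrm B}\le2$.

*Scale.* Sum Lemma 1(3) over the battlefields, for the opponent of the player with rate $\rho$. Also sum Lemma 1(2), using $(n_i-10)_+\le2v_i/\rho$. This gives
$$A-15K\le1/\rho\le A+8K. \tag{3}$$
Put $W=\lfloor2\bar v/\rho\rfloor+5$. All best replies in all the auctions are at most $W-2$. By (3) and (H),
$$15W\le30\bar vA+8K+75<B-1-14K.$$
Let $T=\sum_i(n_i-10)_+^2/v_i$. Lemma 1(2), applied to each player, now gives $\mu T/4>15W$ and $\lambda T/4>15W$.

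*Spread.* We have $\sum_i\Delta_i/v_i\le4/\mu+8/\lambda<T/(5W)$. By Lemma 3 and the inequality $(z-\Delta)_+^2\ge z_+^2-2z_+\Delta$,
$$\sum_i\sigma(p^i)\ge\frac\mu8\Big(T-2W\sum_i\frac{\Delta_i}{v_i}\Big)>\frac35\cdot\frac{\mu T}{8}>\frac92W.$$
The same bound holds for $\mathbf q$. By Proposition 2 both profiles are feasible. With Observation 1, this proves parts 1 and 2 and the "if" direction of part 3.

*The converse.* Let $\mathbf p'\in P(A)$ secure the value against every pure strategy of B. We show that it is optimal in $\mathcal P(A,B;v)$. Since $\mathbf q$ is feasible and optimal, $H(\mathbf p',\mathbf q)$ equals the value. So $\mathbf p'$ maximizes the Lagrangian and uses only bids of at most $W-2$.

Take any $\mathbf q'\in P(B)$. Lower each of its bids above $W$ to $W-1$ or $W$, keeping the parity. This preserves (2) and the payoff against $\mathbf p'$. For small $\tau>0$, the profile $(1-\tau)\mathbf q+\tau\mathbf q'$ has total spread above $\frac92W$, so it is feasible. Hence $\mathbf p'$ secures the value against it, and by linearity against $\mathbf q'$. The argument for B is the same. ∎

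## Appendix C. Proof of Theorem 2

Return to a single auction, and put $M(p)=(\mathbf E\lceil X/2\rceil,\mathbf E\lfloor X/2\rfloor)$. Then $\mathbf Ec(X)=\gamma\cdot M(p)$, where $\gamma=(\gamma_0,\gamma_1)$. The auction is strategically zero-sum. A's equilibrium strategies are the maximizers of
$$G(p)=\min_y\big[\mathbf E\operatorname{sign}(X-y)+d(y)\big]-\gamma\cdot M(p).$$

**Lemma 4.** Let $p$ be an equilibrium strategy of A, and fix a parity class that is not dear for B. There is an equilibrium strategy $p'$ with $M(p')\le M(p)$ and $\gamma\cdot M(p')=\gamma\cdot M(p)$, against which every bid of that class in $[2,2/\rho-6]$ is a best reply of B.

*Proof.* Suppose first that both costs are nonlinear and all increments are positive. We show that B uses every cheap bid $k$ with $2\le k<n$. Since increments are less than $2\lambda$, (F1) strengthens (F2): if A uses $l\ge2$, then B uses $l-1$ or $l-2$.

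Let $l<n$ be used by neither player, and let $l'$ be the next used bid. By (F1), both use $l'$, and $\gamma_{l'-1}\le q_{l'}\le\gamma_{l'}$. So $l'$ is cheap for A, and likewise for B. The strengthened (F2) gives $l'=l+1$. Thus an unused bid below $n$ is dear for both players, and both use its successor.

Now suppose that $k$ is cheap for B, $2\le k<n$ and $q_k=0$. Then A uses $k$, so $q_{k-1}\ge\gamma_{k-1}>0$. Since B uses the dear bid $k-1$, A uses $k-2$. Hence $q_{k-1}\le\gamma_{k-2}=\gamma_k$, and $k$ is cheap for A as well.

Player A does not use the dear bid $k+1$, because $q_k=0$. Player B does not use it either, because $p_k+p_{k+1}=p_k\le\delta_{k-1}<\delta_k$. So both use $k+2$, while B uses neither $k$ nor $k+1$. This contradicts the strengthened (F2).

For general costs, let $\mathcal S$ be the compact convex set of equilibrium strategies with the stated best-reply property. Suppose no member of $\mathcal S$ satisfies the conditions on $M$. By separation there is $\xi\in\mathbb R^2$, with $\xi_l\ge0$ whenever $\gamma_l=0$, such that $\xi\cdot M(p')>\xi\cdot M(p)$ for all $p'\in\mathcal S$.

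For small $\tau>0$, perturb the increments to $\gamma+\tau\xi+O(\tau^2)$ and $\delta+O(\tau^2)$. Choose the perturbation so that the first part of the proof applies, with the given class cheap for B. Let $p_\tau$ be an equilibrium strategy of the perturbed auction. Bids are uniformly bounded, so
$$G(p_\tau)-\tau\,\xi\cdot M(p_\tau)\ge G(p)-\tau\,\xi\cdot M(p)-O(\tau^2).$$
Since $G(p_\tau)\le G(p)$, a limit point $p'$ of $p_\tau$ has $\xi\cdot M(p')\le\xi\cdot M(p)$. By the first part and Lemma 1(1), $p'\in\mathcal S$. This is a contradiction. ∎

Next fix $J\ge3$, $0\le\theta\le\mu$ and $f_0,f_J\ge0$. Call $f_1,\dots,f_{J-1}$ *admissible* if
$$f_j\ge0,\qquad f_j+f_{j+1}\le2\mu,\qquad f_j-f_{j+1}\le2\theta\qquad(0\le j<J). \tag{4}$$
For $1\le j<J$ and a parameter $\kappa$, put
$$\underline f_j=(f_0-2\theta j)_+,\qquad \bar f_j=\min(f_J+2\theta,\,2\mu-f_J)+2\theta(J-1-j),$$
$$\hat f_j=\min\big(\bar f_j,\ \mu+(-1)^j\kappa\big).$$

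**Lemma 5.** There is an admissible sequence with sum $\Sigma$ if and only if, for some $\kappa$,
$$f_0+\underline f_1\le2\mu,\quad \underline f_{J-1}\le\bar f_{J-1},\quad \max(-\theta,f_0-\mu)\le\kappa\le\theta,\quad \sum_j\underline f_j\le\Sigma\le\sum_j\hat f_j. \tag{5}$$
In that case a convex combination of $\underline f$ and $\hat f$ is such a sequence.

*Proof.* By (4), every admissible $f$ satisfies $\underline f\le f\le\bar f$, and $f_j\le\mu+\theta$ for $0\le j<J$.

Assume (5). Its first two inequalities make $\underline f$ admissible. The sequence $\hat f$ is nonnegative, and it is the minimum of two sequences that drop by at most $2\theta$ per step. Its adjacent sums are at most $2\mu$. The conditions at $j=J-1$ hold by the definition of $\bar f$. Those at $j=0$ follow from $\kappa\ge f_0-\mu$, from $\bar f_1\ge\underline f_1$, and from $\mu-\kappa\ge\mu-\theta\ge f_0-2\theta$. So $\hat f$ is admissible too.

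Conversely, let $f$ be admissible. Let $\kappa$ be the maximum of $-\theta$ and the numbers $f_j-\mu$ for even $j\in[0,J)$. Only $\sum_j f_j\le\sum_j\hat f_j$ needs proof. We have $\hat f_j\ge f_j$ for even $j$, and for all $j$ if $\kappa=-\theta$. So assume $f_{j^*}=\mu+\kappa$ for some even $j^*<J$.

Let $j$ be odd with $\hat f_j<f_j$. Then $\hat f_j=\mu-\kappa$, and $j$ is not adjacent to $j^*$. Pair $j$ with its neighbor $j'$ on the side of $j^*$. If $j'<j^*$, then $\bar f_{j'}\ge\bar f_{j^*}\ge\mu+\kappa$. If $j'>j^*$, then $\bar f_{j'}=\bar f_j+2\theta>\mu-\kappa+2\theta\ge\mu+\kappa$. In both cases $\hat f_j+\hat f_{j'}=2\mu\ge f_j+f_{j'}$. The pairs are disjoint, so the inequality follows. ∎

**Proof of Theorem 2.** If (H) fails, then $B<930K$ and $A\le K\bar vA<30K^2$. The linear program of Behnezhad et al. (2023) then has polynomial size. So assume (H). We treat player A, the argument for B being the same.

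*A linear program for the value.* Maximize $\sum_{i=1}^Kw_i-w_0$ over $\mathbf p\in P(A)$, real numbers $w_i$, and cost functions $d^i$ with a common rate $\mu\ge0$, subject to
$$v_i\mathbf E\operatorname{sign}(X_i-y)+d^i(y)\ge w_i\qquad\text{for all }i\text{ and }y, \tag{6}$$
$$w_0\ge2\mu\big\lfloor(B-|S|)/2\big\rfloor+\sum_{i\in S}d^i(1)\qquad\text{for all }S\subseteq\{1,\dots,K\}. \tag{7}$$
Constraint (7) says that no allocation of B costs more than $w_0$. So a feasible solution secures its objective against every pure strategy of B. The objective is therefore at most the value, since an optimal $\mathbf q$ is feasible. The equilibrium and multipliers of Section B.2 attain the value. By the last part of that section, the profile in any optimal solution is optimal in $\mathcal P(A,B;v)$, and hence feasible.

*A structured solution.* In the equilibrium solution, replace each $p^i$ by the strategy of Lemma 4. This preserves (2) and each $w_i$. Put
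$$\ell_i=\lfloor2v_i(A-15K)\rfloor-6,\qquad n_i^*=\lfloor2v_i(A+8K)\rfloor+3.$$
By (3), the new $p^i$ is supported in $[0,n_i^*]$. Moreover, (6) is tight on $[2,\ell_i]$ along a parity class that is not dear for B. Note that $\sum_i(n_i^*-\ell_i)=O(K)$, and that (6) is needed only for $y\le n_i^*+1$.

*Compression.* If $\ell_i<10$, keep all the probabilities of battlefield $i$ as variables. Otherwise suppose for now that the tight class is known. Let $k_0,k_0+2,\dots,k_0+2J$ be its points in $[2,\ell_i]$. Divide the costs by $v_i$, and let $\mu$ and $\mu+\theta$ now denote the resulting rate and the increment at $k_0$. Put $f_j=p^i_{k_0+2j}$.

Given equality in (6) at $k_0$, tightness along the progression means that
$$p^i_{k_0+2j+1}=\mu-(f_j+f_{j+1})/2 .$$
Nonnegativity, together with (6) at the intermediate bids, is then exactly (4). The total mass and the mean of $p^i$ do not depend on $f_1,\dots,f_{J-1}$. Neither do the constraints (6) for $y\le k_0$ and $y\ge k_0+2J$. The probability of an odd bid depends on them only through their sum $\Sigma$. So we may replace all the probabilities strictly between $k_0$ and $k_0+2J$ by the two variables $\Sigma$ and $\kappa$, subject to (5).

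Since the tight class is unknown, we use the disjunctive formulation of Balas (1979). Write $(p^i,d^i,w_i)$ as a sum of two copies, one for each class. Each copy has its own nonnegative measure, cost function and bound, and satisfies the constraints above, which are homogeneous. The two masses sum to one. The sum satisfies (6), and the structured solution is obtained by setting one copy to zero. So the optimum is unchanged.

*Solving the program.* There are $O(K)$ variables, and all constraints have coefficients of polynomial length. They can be separated in polynomial time:

- For (1), find the forbidden vector nearest to $t$ by rounding $t$ and, if necessary, flipping a coordinate closest to $1/2$.
- For (7), sort the numbers $d^i(1)$.
- In (5), $\sum_j\underline f_j$ is a maximum and $\sum_j\hat f_j$ is a minimum of linear functions. The active function is found by locating $O(1)$ thresholds and summing arithmetic progressions.

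A rational linear program with constraints of polynomial length and a polynomial separation algorithm can be solved exactly in polynomial time (Grötschel, Lovász and Schrijver 1988, Chapter 6). Lemma 5 then gives formulas for the eliminated probabilities. ∎

## Appendix D. Proofs of the closed forms

We use two bounds from Hart (2008), valid for all $y\ge0$ and tight for $y\le2m$:
$$\mathbf E\operatorname{sign}(y-X)\le\frac{y-m}{m}\ \ \text{if }X\sim u_{\mathrm O}^m,\qquad \mathbf E\operatorname{sign}(y-X)\le\frac{y-m}{m+1}\ \ \text{if }X\sim u_{\mathrm E}^m. \tag{8}$$

**Proof of Theorem 3.** By (8) and the choice of $t_i$, a bid $y$ earns at most $\lambda(y-m_i)$ on battlefield $i$. This also holds when $m_i=0$, since then $v_i\le\lambda$. So no allocation earns more than 0, which is the value by symmetry.

For feasibility, use Jeroslow's theorem to draw a non-forbidden parity vector $\epsilon$ with mean $t$. Given $\epsilon$, the variable $\lfloor X_i/2\rfloor$ must be uniform on $\{0,\dots,m_i-\epsilon_i\}$. The means sum to the integer $(A-|\epsilon|)/2$. This is at least each $m_i-\epsilon_i$, because $A\ge2\max_i m_i+K-1$. Proposition 1 applies.

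Now assume the strict inequalities, and let $X_i'$ be the bids of any optimal strategy. It earns 0 against $\mathbf p$, so it uses only bids at which the bound $\lambda(y-m_i)$ is tight. Thus $X_i'\le2m_i$. If $m_i\ge1$, changing $t_i$ by a small amount $\tau$ of either sign keeps $\mathbf p$ feasible. It changes the payoff of $X'$ by
$$\tau v_i\,\frac{\mathbf EX_i'-m_i}{m_i(m_i+1)}.$$
This payoff cannot fall below 0, so $\mathbf EX_i'=m_i$. ∎

**Proof of Theorem 4.** Put $z_i=v_i/\mu$. The first term in the definition of $a_i$ is
$$e_i=2m_i+1-m_i(m_i+1)/z_i\in[m_i,m_i+1],$$
and the second is at most $e_i+1$. So $z_i-1\le a_i\le z_i+2$. The constraint $\sum_ia_i\le A$ is tight at the optimum, so
$$A-2K\le1/\mu\le A+K.$$
Since $K\le1/\underline v$ and $A\ge5/\underline v$, every $z_i\ge3$.

*Marginals of A.* Drop the index $i$. Suppose a distribution has tails $F_k$ with
$$F_y+F_{y+1}\ge g(y)\qquad\text{for all }y. \tag{9}$$
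Then it earns at least $v-d(y)$ against the bid $y$. Since $d$ is nondecreasing and superadditive, a profile of such distributions secures $1-d(B)$. Summing (9) over even or over odd $y$ shows that the mean is at least $a$. We construct a distribution with mean exactly $a$. Put $\alpha=\nu/v$ and $\beta=(2\mu-\nu)/v$, so that $\alpha+\beta=2/z$.

On a regular battlefield, $1/(m+1)\le\alpha\le\beta\le1/m$. Choose $\alpha'\le\alpha$ and $\beta'\ge\beta$ in this interval with $\alpha'+\beta'=2/z$. Put
$$F_{2j}=1-j\alpha',\qquad F_{2j+1}=1-j\beta'\qquad(0\le j\le m),$$
and $F_k=0$ for $k>2m+1$. These tails are nonincreasing, because $\alpha'/\beta'\ge m/(m+1)$. They satisfy (9), using $(m+1)\alpha'\ge1$ at $y=2m+1$, and equality holds for even $y$. So the mean is $e=a$.

The probability of an even bid is $m(m+1)(\beta'-\alpha')/2$. It equals $\langle a\rangle$ when $\alpha'$ and $\beta'$ are as far apart as possible, which is our choice in case (b). This choice gives the distribution used by Dziubiński (2025). In case (a) we take $\alpha'=\beta'$.

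On an irregular battlefield, some integer $k'\ge1$ satisfies $k'\alpha\le1\le k'\beta$. Let $k$ be the number of odd $y$ with $g(y)>0$, so that
$$k\alpha+(k-1)\beta<2\le(k+1)\alpha+k\beta.$$
Then $k\alpha\le1\le k\beta$. Indeed, $k\alpha>1$ would give $k'\le k-1$ and violate the first inequality, while $k\beta<1$ would give $k'\ge k+1$ and violate the second. For $0\le j<k$ put
$$F_{2j+1}=\max\big\{1-j\beta,\tfrac12g(2j+1)\big\},\qquad F_{2j+2}=\min\big\{1-(j+1)\alpha,\tfrac12g(2j+1)\big\},$$
and let $F_y=0$ for $y>2k$. Then $F_1=1$, $F_{2k}\ge0$ and $p_{2j+1}=(\alpha-j(\beta-\alpha))_+$. Also $2p_{2j}=\alpha+\beta-p_{2j-1}-p_{2j+1}\ge0$ for $1\le j<k$. So this is a distribution.

Inequality (9) is an equality for odd $y$. For even $y<2k$ it follows from $p_{2j-1}-p_{2j+1}\le\beta-\alpha$. For $y=2k$ it follows from $k\beta\ge1$ and $g(2k)\le\alpha\le\beta$. So the mean is $a$.

*Feasibility for A.* In case (a) all bids are odd. The variables $(X_i-1)/2$ have nonincreasing laws on $\{0,\dots,m_i\}$, and their total mean is the integer $(A-K)/2\ge B/2\ge\bar m$. Proposition 1 applies.

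In case (b) the parity inequalities hold, because $\sum_i\min(t_i,1-t_i)\ge1$. Both constructions satisfy the hypothesis of Lemma 2 with $k_0=1$, rate $1/z_i$ and $j\ge z_i-2$. Hence $\sigma(p^i)\ge z_i/2-4$. All bids are at most $W=2\bar v/\mu+2$. Since $1/\mu\ge28K$, $K\ge30$ and $\bar v\le1/30$,
$$\sum_i\sigma(p^i)\ge\frac1{2\mu}-4K\ge\frac{3}{10\mu}+9\ge\frac92W.$$
Proposition 2 applies.

*Marginals of B.* As a function of $(\mu,\nu)$, $a_i$ is the maximum of the affine functions
$$L_S-\sum_{y\in S}d(y)/v_i .$$
Here either $S=\{0,2,\dots,2k\}$ and $L_S=2k+1$, or $S=\{1,3,\dots,2k-1\}$ and $L_S=2k$. A set $S$ that is active at the optimum has $k\ge z_i-1$, $|S|\le z_i+1$ and $\max S\le2m_i+1$.

Given $\lambda>0$ and a probability distribution on the active sets of each battlefield, define $q^i$ as follows. Draw $S$, put mass $\lambda/v_i$ on each of its points, and put the remaining mass on $0$. We will choose these data so that
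$$\sum_i\mathbf EY_i\le B,\qquad\sum_i\mathbf Ed(Y_i)=d(B). \tag{10}$$

The remaining mass is then nonnegative. Indeed, $\sum_{y\in S}y\ge k^2\ge z_i(z_i-2)$, so $B\ge(\lambda/\mu)(A-4K)$. Hence
$$\frac{\lambda|S|}{v_i}\le\frac B{A-4K}\Big(1+\frac1{\underline v(A-2K)}\Big)\le\frac{B+1/\underline v}{A-4K}\le1.$$
By (8), a bid $x$ earns at most $v_i+\lambda(x-L_S)$ given $S$. Averaged over $S$, this bound equals $v_i+\lambda(x-a_i)-\mathbf Ed(Y_i)$. Summing over $i$ shows that $\mathbf q$ holds A to $1-d(B)$.

If $\nu=\mu$, the sets $\{0,2,\dots,2m_i\}$ are active. Using them, and choosing $\lambda$ to make the total mean $B$, we obtain (10). For even $B$, the variables $Y_i/2$ have nonincreasing laws with total mean $B/2\ge\bar m$. Proposition 1 shows that this profile is feasible.

For odd $B$, take $\lambda$ and the distributions on active sets from the Karush–Kuhn–Tucker conditions of the minimization. These conditions say that $\sum_i\mathbf E\tilde d(Y_i)\le\tilde d(B)$ for every $\tilde d$ in the cone generated by $y$ and $\lfloor y/2\rfloor$, with equality for $\tilde d=d$. This gives (10). In the notation of (1), it also gives $s+\|t\|_1\ge1$, with equality if $\nu<\mu$. If $\nu=\mu$, then $s=0$, and we obtain equality by mixing with the all-even profile above.

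Now $\|t\|_1\le1$, so the remaining parity inequalities, which have $|\epsilon|\ge2$, also hold. The profile is a mixture of blocks starting at $0$ or $1$. So its total spread is at least
$$B-s-\|t\|_1=B-1\ge\tfrac92(2\bar m+1),$$
and Proposition 2 applies. ∎

**Proof of Theorem 5.** By Theorem 1 it suffices to solve the Parity Lotto game. Each profile below has the same distribution on all battlefields.

*Player A.* A distribution with mean $m$ that is even with probability $1/K$ gives a profile in $P(A)$. By (8), $(1-\frac1K)u_{\mathrm O}^m+\frac1Ku_{\mathrm E}^m$ secures
$$1-\frac BA-\frac{m-b}{A(m+1)}.$$

Next let $V^k$ have mass $1/(2k+1)$ at $1$ and mass $2/(2k+1)$ at each of $2,4,\dots,2k$. It has mean $k+\frac{k+1}{2k+1}$, and it earns at least $1-\frac{2y}{2k+1}$ against $y$. Mix $V^m$, $V^{m-1}$ and $u_{\mathrm O}^m$, giving the first two the weights
$$\frac1{2K}\qquad\text{and}\qquad\frac{(m+1)(2m-1)}{2K(m-1)(2m+1)}.$$
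The mixture has mean $m$ and is even with probability $1/K$. It secures
$$1-\frac BA-\frac{b}{A(m-1)(2m+1)}.$$
The better of the two guarantees is the claimed value. They coincide at $b_0=(m-1)(2m+1)/(2m)$.

*Player B.* Let $Q_{2j}=(m-j)/m^2$ and $Q_{2j+1}=j/m^2$ for $0\le j<m$. This distribution has mean $b_0$. Against it, a bid $x$ earns at most
$$-1+\frac1m+\frac{(2m-1)x+\mathbf 1\{x\text{ odd}\}}{2m^2}.$$
By (1) with $\epsilon=(1,\dots,1)$, every profile in $P(A)$ has $\sum_it_i\le K-1+s$. So it earns at most $\frac{m+1}{2m^2}-\frac1{2Km^2}$ against $Q$, which is the claimed value at $b=b_0$.

For $b\le b_0$, mix $Q$ with the point mass at $0$, against which A earns at most $1$. For $b\ge b_0$, mix $Q$ with $\frac12(u_{\mathrm O}^m+u_{\mathrm E}^m)$, against which A earns at most $0$. Choose the weights to give mean $b$. The claimed value is affine in $b$ on each of the two ranges, so these mixtures hold A to it.

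The probability of an odd bid is $b/(2m+1)\le1/2$ in the first range, and lies in $[1/4,1/2]$ in the second. Under (H) it is at least $1/K$ in both, so the profile lies in $P(B)$. ∎

It remains to justify the remark after Theorem 5. For $b\le b_0$, the computation above uses (H) only through $B\ge2m+1$. So B's profile is optimal in the Parity Lotto game for every odd $K\ge3$, large $m$, and even $B$ with $2m+1<B<(8m+2)/3$. An implementation would have to spend exactly $B$ units. Every allocation containing an odd bid would then contain at least two, so the average odd bid would be at most $B/2$. Under $Q$ the average odd bid is $(4m+1)/3>B/2$. Hence the profile is not feasible.
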